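\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{step}{Step}

\DeclareMathOperator{\asdim}{asdim}

\title{Asymptotic Dimension of Non-Metric Small Cancellation Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We prove that every finitely generated group with a classical $\mathrm C(7)$ presentation, possibly infinite, has asymptotic dimension at most $2$. A graphical $\mathrm C(7)$ group either has asymptotic dimension at most $2$ or fails Property~A, and the density of its graphs decides which. It coarsely embeds in a Hilbert space if and only if its graphs do.
\end{abstract}
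\maketitle

\section*{Introduction}

Infinite small cancellation presentations are a major source of groups with exotic large-scale geometry. Gromov \cite{gromov} and Osajda \cite{osajda} used \emph{graphical} presentations, whose relators are finite graphs, to place expanders in Cayley graphs. The resulting groups have infinite asymptotic dimension, fail Yu's Property~A, and do not coarsely embed in a Hilbert space. Two problems arise. Can this happen for a \emph{classical} presentation, whose relators are cycles? And can a graphical small cancellation group behave worse than its graphs?

Under the metric condition $\mathrm C'(\frac16)$ the first problem is settled. Arzhantseva and Osajda \cite{ao} proved that these groups have the Haagerup property, and Sledd \cite{sledd} bounded their asymptotic dimension by $2$. Both proofs compare the lengths of pieces with the lengths of relators. The non-metric condition $\mathrm C(p)$ only requires that no relator be a concatenation of fewer than $p$ pieces, so a single piece may fill almost all of a relator. This class is much larger: for each $p$, Gruber \cite{grubersq} found uncountably many $\mathrm C(p)$ groups with no $\mathrm C'(\frac16)$ presentation, even a graphical one. Recently Blufstein, Chepoi, Gui and Osajda \cite{bcgo} proved Property~A for uniformly locally finite $\mathrm C(6)$ complexes, which covers finite presentations. For infinite presentations, as far as we know, neither Property~A nor coarse embeddability was known under any condition $\mathrm C(p)$. We prove:

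\begin{mainthm}\label{classical}
Let $G=\langle S\mid R\rangle$ be a classical $\mathrm C(7)$ presentation with $S$ finite and $R$ arbitrary. Then $\asdim G\leq 2$.
\end{mainthm}

\noindent Surface groups show that the bound is sharp. Theorem~\ref{classical} is a special case of our main result. Call a family of finite graphs \emph{sparse} if, for each $\varepsilon>0$, only finitely many of its members contain a subgraph $H$ with $|E(H)|>(1+\varepsilon)|V(H)|$. Any family of cycles is sparse.

\begin{mainthm}\label{main}
Let $G=\langle S\mid\{Y_i\}\rangle$ be a graphical $\mathrm C(7)$ presentation, where $S$ and all the graphs $Y_i$ are finite. The following are equivalent:
\begin{enumerate}[$(1)$]
\item $\asdim G\leq2$,
\item $G$ has Property~A,
\item the family $\{Y_i\}$ is sparse.
\end{enumerate}
\end{mainthm}

\noindent In particular the asymptotic dimension of such a group is $0$, $1$, $2$ or infinite. The implication $(2)\Rightarrow(3)$ is a variation on a theorem of Willett \cite{willett}. The substance of the theorem is $(3)\Rightarrow(1)$. The same method gives the following.

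\begin{mainthm}\label{hilbert}
Let $G$ be as in Theorem~\ref{main}. Then $G$ coarsely embeds in a Hilbert space if and only if the graphs $Y_i$ do so uniformly.
\end{mainthm}

\noindent Osajda \cite{osajda} obtained coarsely embeddable groups without Property~A by equipping suitable graphs with walls that extend over the Cayley graph. By Theorems~\ref{main} and~\ref{hilbert}, every $\mathrm C(7)$ labelling of an infinite, uniformly embeddable family of graphs of minimal valence $\geq3$ gives such a group. Our proofs do not cover $\mathrm C(6)$, and we leave that case open.

We use the fundamental theorem of small cancellation theory, of which Jankiewicz gave a new proof \cite{jankiewicz}. She removes the outer layer of cells from a disc diagram and compares it with the internal subdiagram, counting pieces and never measuring them. Our division of the whole Cayley graph into layers resembles this. The theorem's trichotomy shows that each relator is attached to the rest of its layer, and to the lower layers, along a tree at most four pieces wide. Crossing the remainder of the relator takes at least three pieces. We use this to contract maps to graphs by a factor $\frac23$ in each layer.

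Several other ideas are borrowed. Ladders between paths that are geodesic with respect to pieces appear in \cite{ajw}. Projections between consecutive spheres are basic in systolic geometry \cite{js}. Osin \cite{osin} bounds asymptotic dimension by induction over balls in a coned-off graph, and reduction to bands is used for planar graphs and their generalizations in \cite{bonamy}. Mapping a sparse graph to a circle by deleting long arcs is a technique from graph colouring \cite{ggh}.

Section~1 fixes terminology and states the results that we quote. Section~2 describes the layers of the Cayley graph, and Section~3 treats the graphs $Y_i$ on their own. Section~4 contains the central construction, a decomposition of a band of consecutive layers. The three theorems are deduced in Section~5.

\section{Basic definitions}

\subsection{Paths}
Graphs carry the path metric with edges of length $1$. Homotopies of paths take place in graphs and fix endpoints. A closed path is \emph{essential} if it is not null-homotopic. A path is \emph{reduced} if it does not backtrack. If $P_k$ is a path in a subgraph $Z_k$, then the reduced form of $P_1\cdots P_m$ is a concatenation of possibly trivial paths in $Z_1,\dots,Z_m$, in this order.

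\subsection{Graphical presentations}
Let $S$ be a finite set. Let $\{Y_i\}$ be a family of finite connected graphs whose edges are oriented and labelled by $S$, so that each $Y_i$ immerses in the wedge of circles indexed by $S$. We assume that no two of them are isomorphic as labelled graphs. The group $G=\langle S\mid\{Y_i\}\rangle$ has as relations the labels of all closed paths in the $Y_i$.

A path in $Y_i$ is a \emph{piece} if its label can be read along a path in some $Y_j$ that is not its image under a label-preserving isomorphism $Y_i\to Y_j$. The presentation satisfies $\mathrm C(p)$ if no essential closed path in any $Y_i$ is a concatenation of fewer than $p$ pieces. This is the condition called $Gr(p)$ in \cite{gruber}. When all the $Y_i$ are cycles it is the classical condition.

From now on we fix a $\mathrm C(7)$ presentation and denote its Cayley graph by $X$. After adding one-edge graphs to the family, we may assume that every letter of $S$ occurs in some $Y_i$. Every label-preserving map $Y_i\to X$ is an embedding \cite[Section~4]{gruber}. We call its image a \emph{relator}. The relators cover $X$, and a path in a relator is a piece exactly when it also lies in another relator.

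A relator is \emph{$L$-long} if each of its paths of length $\leq L$ is a piece. An $L$-long relator has girth $>L$.

\begin{lem}\label{long}
For every $L$, all but finitely many $Y_i$ are $L$-long. Hence there is a bound $C(L)\geq1$ on the number of edges in a relator that is not $L$-long.
\end{lem}
\begin{proof}
A word that labels a path in $Y_i$ which is not a piece can be read in no other $Y_j$. There are only finitely many words of length $\leq L$.
\end{proof}

\subsection{Disc diagrams}
A \emph{disc diagram} in $X$ is a compact contractible planar $2$-complex $D$, with a combinatorial map from its $1$-skeleton to $X$ that sends the boundary path of each $2$-cell into a relator. Every closed path in $X$ is the boundary path of a disc diagram. The diagram is \emph{minimal} if no diagram with the same boundary path has fewer $2$-cells. We always delete vertices of valence $1$ that are not on $\partial D$.

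A \emph{spur} is a vertex of valence $1$. A \emph{shell of degree $k$} is a $2$-cell whose boundary path consists of a subpath of $\partial D$, its \emph{outer path}, followed by $k$ internal arcs. A \emph{ladder} is a diagram formed by a row of at least two $2$-cells and vertices. Consecutive members of the row either share an internal arc or are joined by a possibly trivial path. Each of its two \emph{end-cells} is a spur or a shell of degree $\leq1$.

\begin{thm}[Fundamental theorem]\label{fundamental}
Let $D$ be a minimal disc diagram in $X$. Then the boundary path of each $2$-cell is essential, each internal arc is a piece, and one of the following holds:
\begin{itemize}
\item $D$ is a single cell,
\item $D$ is a ladder,
\item $D$ has at least three spurs and/or shells of degree $\leq3$.
\end{itemize}
\end{thm}

\noindent For classical presentations see \cite{fans} and \cite[Theorem~2.3]{jankiewicz}. The graphical case reduces to the classical one in a standard way, see \cite{gruber,op}. Indeed, minimality excludes $2$-cells with null-homotopic boundary path and adjacent $2$-cells in the same relator, and an innermost argument shows that $2$-cells embed. So $D$ is itself a $\mathrm C(6)$ complex.

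By $\mathrm C(7)$, the outer path of a shell of degree $k$ is not a concatenation of fewer than $7-k$ pieces.

\subsection{Coarse invariants}
A family of sets is \emph{$r$-disjoint} if distinct members are at distance $>r$. A collection of metric spaces has $\asdim\leq d$ \emph{uniformly} if for every $r$ there is $D$ such that each space is covered by $d+1$ families, each $r$-disjoint, of sets of diameter $\leq D$. A collection is \emph{uniformly embeddable} if its members coarsely embed in a Hilbert space with common control functions.

The group $G$ has \emph{Property~A} if for every $\varepsilon>0$ there are $R$ and probability measures $\xi_x$ on $G$, for $x\in G$, such that $\xi_x$ is supported in the $R$-ball about $x$ and $\|\xi_x-\xi_y\|_1\leq\varepsilon$ for adjacent $x,y$. We quote three results.

\begin{thm}\label{quoted}
\leavevmode
\begin{enumerate}[$(1)$]
\item \cite{hr} If $\asdim G$ is finite, then $G$ has Property~A.
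\item \cite{bd,bdlm} Let $f:G\to\mathbb R$ be Lipschitz. Suppose that, for each $N$, the preimages of intervals of length $N$ have $\asdim\leq d$ uniformly. Then $\asdim G\leq d+1$.
\item \cite{dg} Suppose that for all $R,\varepsilon>0$ there is a partition of unity $\{\varphi_W\}$ on $G$ whose supports are uniformly embeddable, and such that $\sum_W|\varphi_W(x)-\varphi_W(y)|\leq\varepsilon$ whenever $d(x,y)\leq R$. Then $G$ coarsely embeds in a Hilbert space.
\end{enumerate}
\end{thm}

\section{Layers of the Cayley graph}

Fix a vertex $o$ of $X$. Put $B_n=\{o\}$ for $n\leq0$. For $n\geq0$, let $B_{n+1}$ be the union of the relators that meet $B_n$. The \emph{level} of a vertex is the least $n\geq0$ such that it lies in $B_n$. The \emph{level} of a relator is the least $n\geq1$ such that it meets $B_{n-1}$. The levels of adjacent vertices differ by at most $1$, and so do the levels of intersecting relators.

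\subsection{Chains}
A \emph{chain} ending at $v$ consists of vertices $o=v_0,\dots,v_m=v$ and relators $Z_1,\dots,Z_m$, where $Z_k$ has level $k$ and contains $v_{k-1}$ and $v_k$. If $Z$ has level $m$, then any $u\in Z\cap B_{m-1}$ and $v\in Z$ occur as $v_{m-1}$ and $v_m$ in a chain with $Z_m=Z$. A \emph{realization} of a chain is a path $P_1\cdots P_m$, where $P_k$ runs from $v_{k-1}$ to $v_k$ in $Z_k$.

\begin{lem}\label{chains}
Two chains ending at the same vertex have homotopic realizations.
\end{lem}
\begin{proof}
Choose realizations $P,P'$ and a disc diagram with boundary path $PP'^{-1}$ so that the number of $2$-cells is as small as possible. Suppose that this number is positive. If a $2$-cell has an edge on $P_k$, then its relator is not $Z_k$, since otherwise we could reroute $P_k$ around the cell and remove it. The same holds for $P'$.

Delete spurs repeatedly, and call the resulting minimal diagram $D$. Its boundary path is $QQ'^{-1}$, where $Q$ is a concatenation of possibly trivial \emph{segments} in $Z_1,Z_2,\dots$, in this order, and likewise $Q'$. The level of a segment is the level of its relator. A subpath of a segment that lies on a $2$-cell is a piece. A $2$-cell whose relator has level $\ell$ meets only segments of levels $\ell-1$, $\ell$ and $\ell+1$. So a subpath of $Q$ or of $Q'$ that lies on one $2$-cell is a concatenation of at most three pieces.

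Consequently $D$ is not a single $2$-cell. Moreover, the outer path of each shell of degree $\leq3$ contains in its interior the common initial point or the common terminal point of $Q$ and $Q'$. There are thus at most two such shells. By Theorem~\ref{fundamental}, $D$ is a ladder, with one of these points on each end-cell.

Let $C$ be the end-cell at the initial point, and let $\ell$ be the level of its relator. Its boundary path consists of at most $3+3+1$ pieces. Equality must hold, so $C$ shares an arc with the next $2$-cell $C'$, and $C$ reaches the segments of level $\ell+1$ of both $Q$ and $Q'$. The relator of $C'$ has level $\leq\ell+1$. Hence the parts of $Q$ and $Q'$ on $C'$ lie in segments of levels $\ell+1$ and $\ell+2$. The boundary path of $C'$ therefore consists of at most $2+2$ pieces and at most two internal arcs. This contradicts $\mathrm C(7)$.
\end{proof}

\subsection{Inner trees}
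\begin{defi}
Let $Y$ be a relator of level $n+1$. Its \emph{base} is $I(Y)=Y\cap B_n$. Its \emph{inner tree} $T(Y)$ is the union of $I(Y)$ and the intersections of $Y$ with the other relators of level $n+1$. The vertices and edges of $Y$ that are not in $T(Y)$ are \emph{outer}. We write $T_{n+1}$ for the union of $B_n$ and all inner trees of level $n+1$.
\end{defi}

The outer parts of distinct relators of level $n+1$ are disjoint from each other and from $T_{n+1}$.

\begin{lem}\label{inner}
Let $Y$ be a relator of level $n+1$.
\begin{enumerate}[$(1)$]
\item Any two vertices of $I(Y)$ are joined in $I(Y)$ by a concatenation of at most two reduced pieces, each lying in a relator of level $n$.
\item If $Y'\neq Y$ has level $n+1$, then every vertex of $Y\cap Y'$ is joined to $B_n$ by a path in $Y\cap Y'$.
\item $T(Y)$ is a tree.
\item $T_{n+1}$ is obtained from $B_n$ by attaching disjoint trees, each at a single vertex.
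\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $u,u'\in I(Y)$, where we may assume $n\geq1$. Apply Lemma~\ref{chains} to a chain $Z_1,\dots,Z_n,Y$ that passes through $u$ and ends at $u'$, and a chain $Z'_1,\dots,Z'_n$ that ends at $u'$. We obtain a reduced path from $u$ to $u'$ in $Y$ which is a concatenation of paths in $Z_n,\dots,Z_1,Z'_1,\dots,Z'_n$. Of these relators only $Z_n$ and $Z'_n$ meet $Y$.

(2) Let $v\in Y\cap Y'$. Apply Lemma~\ref{chains} to chains ending at $v$ whose last relators are $Y$ and $Y'$. We obtain reduced paths $P\subset Y$ and $P'\subset Y'$ from $B_n$ to $v$ such that the reduced form of $PP'^{-1}$ lies in $B_n$. The maximal common terminal subpath of $P$ and $P'$ therefore starts in $B_n$.

(3) Fix $z\in I(Y)$. Call a path in $T(Y)$ \emph{good} if it starts at $z$ and is a concatenation of at most three pieces. By $\mathrm C(7)$, good paths with the same endpoint are homotopic. By (1) and (2), every vertex of $T(Y)$ is the endpoint of a good path. For every edge $e$ of $T(Y)$ there is also a good path $P$ such that $Pe$ is good. If $e\subset I(Y)$, this follows from (1), since $e$ is a piece. If $e\subset Y\cap Y'$, take a path with at most two pieces in $I(Y)$ followed by a path in $Y\cap Y'$. Hence $T(Y)$ is connected and simply connected.

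(4) For a vertex $v\in T(Y)$ outside $B_n$, let $W(v)$ be the shortest path in $T(Y)$ from $v$ to the subtree $I(Y)$. If $v$ lies in another relator $Y'$ of level $n+1$, then $W(v)\subset Y\cap Y'$ by (2). So $W(v)$ does not depend on $Y$. Every edge of $T_{n+1}$ that is not in $B_n$ is the first edge of $W(v)$ for one of its endpoints $v$. The assertion follows.
\end{proof}

We call the trees in (4) the \emph{spokes} of level $n+1$, and their points of attachment their \emph{feet}.

\begin{lem}\label{twopieces}
Let $P$ be a reduced path in a relator $Y$, with both endpoints in $T(Y)$. If $P$ is a concatenation of at most two pieces, then $P$ lies in $T(Y)$.
\end{lem}
\begin{proof}
By Lemma~\ref{inner}, the endpoints of $P$ are joined in $T(Y)$ by a concatenation of at most four pieces. By $\mathrm C(7)$, that path is homotopic to $P$.
\end{proof}

The next lemma is essentially contained in \cite[Section~4]{gruber}. It lets us use the metric of $X$ and the intrinsic metric of a relator interchangeably.

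\begin{lem}\label{coarse}
For every $r$ there is $R$ such that two vertices of a relator $Y$ at distance $\leq r$ in $X$ are at distance $\leq R$ in $Y$.
\end{lem}
\begin{proof}
After a translation, $o\in Y$. Let $P$ be a reduced path of length $\leq s$ in $B_{n+1}$ with endpoints in $Y$. Let $Y'\neq Y$ be a relator of level $n+1$. The outer edges of $Y'$ on $P$ form subpaths with endpoints in $T(Y')$. By Lemma~\ref{twopieces} such a subpath is not a piece, so $Y'$ has at most $C(s)$ edges. Replace each of these subpaths by the path in $T(Y')$ with the same endpoints, and reduce. The result has length $\leq sC(s)$. It lies in $B_n$ if $n\geq1$, by Lemma~\ref{inner}(4). If $n=0$ it lies in $Y$, because $T_1\cup Y$ is obtained from $Y$ by attaching trees. A path of length $\leq r$ starting in $Y$ lies in $B_{r+1}$, so $r+1$ repetitions prove the lemma.
\end{proof}

\section{Graphs of large girth}

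By Lemma~\ref{long}, for each $L$ all but finitely many $Y_i$ have girth $>L$.

\begin{lem}\label{Asparse}
If $G$ has Property~A, then $\{Y_i\}$ is sparse.
\end{lem}
\begin{proof}
Take $R$ and the measures $\xi_x$ for a given $\varepsilon<1$. Let $K$ be the number of vertices in an $R$-ball of $X$. Let $H$ be a subgraph of a relator of girth $>K$. For $z\in G$ and $t\geq0$, the set $\{x\in V(H):\xi_x(z)>t\}$ has at most $K$ elements. It therefore spans a forest in $H$, and a forest has no more edges than vertices. Integrating over $t$ and summing over $z$, we get
\[
\Big(1-\frac\varepsilon2\Big)|E(H)|\ \leq\sum_{xy\in E(H)}\sum_z\min\{\xi_x(z),\xi_y(z)\}\ \leq\ |V(H)|.\qedhere
\]
\end{proof}

\begin{lem}\label{sparsedim}
If $\{Y_i\}$ is sparse, then it has $\asdim\leq1$ uniformly.
\end{lem}
\begin{proof}
Fix an integer $r\geq1$, and put $M=10r$ and $\ell=2M$. Finitely many finite graphs may be ignored. So let $Y=Y_i$ have girth $>\ell$, and suppose that all its subgraphs satisfy $|E|\leq(1+\frac1{3\ell})|V|$.

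Every nonempty subgraph $H\subset Y$ of minimal valence $\geq2$ contains an \emph{ear}, that is, a path of length $\ell$ whose interior vertices have valence $2$ in $H$. This is clear if some component of $H$ is a cycle. Otherwise $H$ is a subdivision of a graph of minimal valence $\geq3$. That graph has at most $3(|E(H)|-|V(H)|)\leq|E(H)|/\ell$ edges, so one of them is subdivided into at least $\ell$ parts. It follows that $Y$ can be built by successively adding isolated vertices, pendant edges and ears.

Along this construction we define a continuous map $\varphi:Y\to\mathbb R/M\mathbb Z$. It is arbitrary on each isolated vertex. Along a pendant edge it increases with speed $1$. Along each half of an ear it increases towards the midpoint, with a constant speed between $1$ and $2$ chosen so that the values at the midpoint agree. Each half of an ear then winds at least once around the circle.

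Let $J$ be an arc of length $7r$. When a pendant edge or an ear is added, consider a component of its intersection with $\varphi^{-1}(J)$. Either it contains no old vertex, or it contains exactly one and $\varphi$ increases along it from that vertex. So components of $\varphi^{-1}(J)$ never merge. Each component begins as a segment of length $\leq\ell$. Every point added to it later is joined to that segment by a path in $\varphi^{-1}(J)$ along which $\varphi$ decreases with speed $\geq1$. Thus each component has diameter $\leq\ell+2M$.

Colour the vertices of $Y$ according to which half of the circle contains their image. A path of length $\leq r$ between vertices of one colour is mapped into the $r$-neighbourhood of that half, which is an arc of length $7r$. Hence each colour class is the union of an $r$-disjoint family of sets of diameter $\leq\ell+2M$.
\end{proof}

\section{Decomposition of a band}

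A \emph{band of height $N$} is the set of vertices whose levels lie in an interval $(n,n+N]$, with the metric induced from $X$. In this section we make no assumption on the density of the $Y_i$.

\begin{prop}\label{band}
For all integers $r,N\geq1$ there is $D$ such that every band of height $N$ can be partitioned into the members of two $r$-disjoint families $\mathcal U$ and $\mathcal V$, where
\begin{itemize}
\item each member of $\mathcal U$ lies in the $D$-neighbourhood of a relator,
\item each member of $\mathcal V$ has diameter $\leq D$.
\end{itemize}
\end{prop}

The proof has six steps. We start well below the band and build, one layer at a time, a map to a graph $Q$ under which open edges have bounded preimages. Step~1 fixes the constants and the inductive conditions. Steps~2 and~3 extend the map over spokes and over long relators, where there is room to move slowly. Step~4 treats the first layer. Step~5 extends the map over short relators, and this is where it becomes more contracting. In Step~6 we pull back a cover of $Q$.

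\begin{step}[Constants and inductive conditions]
Put $\varepsilon=\frac1{32r}$ and choose $k\geq1$ with $10(\frac23)^{k-1}<\frac1{4r}$. Let $h=k+N+2r+1$. Define
\[
\theta_1=5,\qquad \theta_{i+1}=\tfrac23\theta_i+\varepsilon,\qquad\text{so that}\qquad \theta_i\leq5(\tfrac23)^{i-1}+3\varepsilon .
\]
Put $C_{h+1}=1$, and for $i=h,h-1,\dots,1$ put
\[
M_i=C_{i+1}/\varepsilon,\qquad C_i=\max\{C_{i+1},\,C(5M_i)\}.
\]
These constants do not depend on the position of the band.

Let the band consist of the levels in $(n,n+N]$, and put $m=n-r-k$. A relator of level $m+i$ is called \emph{long} if it is $5M_i$-long, and \emph{short} otherwise. A short relator of level $m+i$ has at most $C_i$ edges. Let $A_i$ be the graph obtained from $B_{m+i}$ by deleting the edges of $B_m$.

At stage $i$, for $0\leq i\leq h$, we will have an oriented graph $Q$ and a continuous map $\psi:A_i\to Q$. The image of a vertex may be an interior point of an edge. At stage $0$, the graph $Q$ is the discrete set $A_0$ and $\psi$ is the identity. Later stages add vertices and edges to $Q$ and extend $\psi$.

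The \emph{width} of a path $P$ is the distance between the endpoints of a lift of $\psi(P)$ to the universal cover of its component of $Q$. Enlarging $Q$ does not change widths. The \emph{open star} of a vertex of $Q$ is the union of that vertex and the open edges incident to it. We maintain the following conditions, in which $D_i$ does not depend on $n$.
\begin{enumerate}[(a)]
\item The preimage of each open edge of $Q$ has diameter $\leq D_i$ in $X$.
\item The preimage of each open star lies in the $D_i$-neighbourhood of a relator.
\item For $i\geq1$, every piece of length $\leq C_{i+1}$ that lies in a relator of level $m+i$ and avoids $B_{m+i-1}$ has width $\leq\theta_i$.
\end{enumerate}
For $q\in Q$, let $\gamma_q$ be the path that runs from $q$ to the head of the open edge containing $q$. If $q$ is a vertex, $\gamma_q$ is trivial. Its length is less than $1$.

We now describe stage $i\geq1$. There is nothing to do if $m+i\leq0$.
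\end{step}

\begin{step}[Spokes]
Put $\tau=C_i/\varepsilon$. Consider a spoke of level $m+i$ with foot $a$. Moving away from $a$, let $\psi$ follow $\gamma_{\psi(a)}$ with speed $1/\tau$. This is completed at some distance $t_0<\tau$ from $a$. Then, for $s=0,1,2,\dots$ and each point $p$ of the spoke at distance $t_0+s\tau$ from $a$, add to $Q$ an edge from the vertex $\psi(p)$ to a new vertex. Map the descendants of $p$ within distance $\tau$ of $p$ to this edge, according to their distance from $p$, with speed $1/\tau$.

The new open edges and the open stars of the new vertices have preimages of diameter $\leq4\tau$. If a new point is mapped into an old open edge, or into the open star of an old vertex, then it lies within $2\tau$ of a foot which is mapped into the same set. So (a) and (b) persist, with a larger constant.
\end{step}

\begin{step}[Long relators, for $i\geq2$]
Let $Y$ be a long relator of level $m+i$. The \emph{depth} of a point of $Y$ is its distance in $Y$ from $T(Y)$. By Lemma~\ref{twopieces}, a nontrivial reduced path of outer edges with endpoints in $T(Y)$ has length $>5M_i$. So a point of positive depth $\leq2M_i$ has a unique nearest point in $T(Y)$, and this nearest point is locally constant.

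Add a new vertex $y$ to $Q$. For each vertex $a\in T(Y)$, add an edge from the end of $\gamma_{\psi(a)}$ to $y$. Let $\lambda_a$ be the path $\gamma_{\psi(a)}$ followed by this edge. It has length less than $2$. Parametrize it by arc length, and let it stay at $y$ after arrival. Map a point of depth $t\leq2M_i$ with nearest point $a$ to $\lambda_a(t/M_i)$, and map all deeper points to $y$. This extends $\psi$ continuously over $Y$.

The new points mapped into the open star of $y$ lie in $Y$. The edge added for $a$ has its open part covered only by points within $2M_i$ of $a$. Old open edges and open stars behave as in Step~2. So (a) and (b) persist. On the edges of $Y$ that are not in $I(Y)$, the map $\psi$ has speed $\leq\varepsilon/C_{i+1}$. Hence the pieces in (c) that lie in $Y$ have width $\leq\varepsilon\leq\theta_i$.
\end{step}

\begin{step}[The first layer]
For $i=1$ we apply the rule of Step~3 to every relator $Y$ of level $m+1$, long or short, with $\frac14$ in place of $M_i$. This is well defined, since a point of depth $<\frac12$ has a unique nearest point and all other points are mapped to $y$. Conditions (a) and (b) hold as before.

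Let $P$ be a reduced piece in $Y$, of length $\leq C_2$, that avoids $B_m$. If $P$ misses $T(Y)$, then $\psi$ is constant on $P$. Otherwise, by Lemma~\ref{twopieces}, $P$ meets $T(Y)$ in a single subpath. That subpath lies in a spoke, so it has width $\leq\varepsilon$. Each of the two remaining parts of $P$ has width less than $2$. So (c) holds with $\theta_1=5$.
\end{step}

\begin{step}[Short relators, for $i\geq2$]
Let $Y$ be a short relator of level $j+1=m+i$, and write $\theta=\theta_{i-1}$. The map $\psi$ is already defined on the tree $T(Y)$. Lift it to a map $\tilde\psi$ from $T(Y)$ to the universal cover of a component of $Q$. Let $K$ be the convex hull of the images of the vertices of $T(Y)$. This is a compact tree contained in $\tilde\psi(T(Y))$.

Reduced paths in $T(Y)$ have length $\leq C_i$. So those that lie in a spoke have width $\leq\varepsilon$, by Step~2. By Lemma~\ref{inner}(1) and condition (c) at stage $i-1$, any two vertices of $I(Y)$ are joined by a path of width $\leq2\theta$ in $I(Y)$. Therefore
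\begin{equation}\label{diam}
\operatorname{diam}K\leq2\theta+2\varepsilon\leq3\theta_i .
\end{equation}

Let $\Omega$ be the set of vertices of $Y$ that are not in $B_j$. For $x,x'\in\Omega$, consider the least number of pieces needed to join $x$ to $x'$ by a path in $Y$ avoiding $B_j$. Let $\delta(x,x')$ be the minimum of this number and $3$. Then $\delta$ is a metric on $\Omega$.

We claim that $\tilde\psi$ is $\theta_i$-Lipschitz on $\Omega\cap T(Y)$ with respect to $\delta$. For pairs with $\delta(x,x')=3$ this is \eqref{diam}. If $1\leq\delta(x,x')\leq2$, then by Lemma~\ref{twopieces} the points are joined by a reduced path in $T(Y)$ that avoids $B_j$. This path lies in a spoke, so the images are at distance $\leq\varepsilon\leq\theta_i$. The claim follows.

Pairwise intersecting closed balls in $K$ have a common point. So we can extend $\tilde\psi$, one vertex at a time, to a $\theta_i$-Lipschitz map $(\Omega,\delta)\to K$. Map each outer edge of $Y$ to the geodesic in $K$ between the images of its endpoints, and project to $Q$. This extends $\psi$ over $Y$.

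The endpoints of a piece in $Y$ that avoids $B_j$ are at $\delta$-distance $\leq1$, which gives (c). Since $\psi(Y)\subset\psi(T(Y))$, every new point lies within $C_i$ of an old point with the same image. So (a) and (b) persist. This completes stage $i$.
\end{step}

\begin{step}[The cover]
Let $i\geq k+1$. By \eqref{diam} and Steps~2 and~3, each edge added at stage $i$ is mapped to a path of length at most
\[
2\theta_{i-1}+2\varepsilon\ \leq\ 10(\tfrac23)^{k-1}+8\varepsilon\ <\ \frac1{2r}.
\]
A path in $X$ of length $\leq r$ that starts in the band lies in $B_{n+N+r+1}=B_{m+h}$, and has no edge in $B_{n-r}=B_{m+k}$. Hence vertices of the band at distance $\leq r$ have images at distance less than $\frac12$ in $Q$.

For each vertex of $Q$, take the set of vertices of the band that are mapped within distance $\frac14$ of it. These sets form $\mathcal U$. For each edge of $Q$, take the set of remaining vertices of the band that are mapped into it. These sets form $\mathcal V$. Distinct members of one family have images at distance $\geq\frac12$, so both families are $r$-disjoint. Conditions (a) and (b) give Proposition~\ref{band} with $D=D_h$.\qed
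\end{step}

\section{The main theorem}

\begin{lem}\label{banddim}
Suppose that $\{Y_i\}$ has $\asdim\leq1$ uniformly. Then, for each $N$, the bands of height $N$ have $\asdim\leq1$ uniformly.
\end{lem}
\begin{proof}
Fix $r$. Proposition~\ref{band} gives $4r$-disjoint families $\mathcal U,\mathcal V$ and a constant $D$. For $U\in\mathcal U$, let $U^+$ be the set of points of the band within distance $r$ of $U$. The sets $U^+$ are $2r$-disjoint.

Each $U$ lies in the $D$-neighbourhood of a relator. By Lemma~\ref{coarse} and the hypothesis, it can be partitioned into the members of two $(D+2r)$-disjoint families $\mathcal W_1(U)$ and $\mathcal W_2(U)$. These members have diameter at most some $D'$, which depends neither on $U$ nor on the band.

As the first family take the members of all $\mathcal W_1(U)$, together with the sets $V-\bigcup_UU^+$ for $V\in\mathcal V$. It is $r$-disjoint and uniformly bounded.

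The rest of the band is covered by the members of the $\mathcal W_2(U)$ and the sets $V\cap U^+$. The latter are $r$-disjoint and have diameter $\leq D$. So each of them lies within $r$ of at most one member of the $\mathcal W_2(U)$. Merge it with that member when there is one. This gives a second $r$-disjoint family, with diameters $\leq D'+2D+2r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The implication $(1)\Rightarrow(2)$ is Theorem~\ref{quoted}(1), and $(2)\Rightarrow(3)$ is Lemma~\ref{Asparse}. Assume (3). By Lemmas~\ref{sparsedim} and~\ref{banddim}, the bands of each fixed height have $\asdim\leq1$ uniformly. The level is a $1$-Lipschitz function on $G$, so Theorem~\ref{quoted}(2) gives $\asdim G\leq2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{classical}]
Regard the relators as labelled cycles, keeping one from each isomorphism class. A subgraph of a cycle has no more edges than vertices. So the family is sparse, and Theorem~\ref{main} applies.
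\end{proof}

\begin{proof}[Proof of Theorem~\ref{hilbert}]
By Lemma~\ref{coarse}, a coarse embedding of $G$ restricts to coarse embeddings of the $Y_i$ with common control functions.

Conversely, suppose that $\{Y_i\}$ is uniformly embeddable. Fix $r$ and divide $G$ into consecutive bands of height $r$. Alternate bands are $r$-disjoint. By Proposition~\ref{band}, $G$ is covered by four $r$-disjoint families, all of whose members lie within some distance $D$ of a relator. For a member $W$, put
\[
w_W(x)=\max\{0,\tfrac r2-d(x,W)\},\qquad \varphi_W=w_W\Big/\sum_{W'}w_{W'} .
\]
At each point at most four of the functions $w_W$ are nonzero, and their sum is at least $\frac r2$. It follows that
\[
\sum_W|\varphi_W(x)-\varphi_W(y)|\leq\frac{32}{r}\,d(x,y).
\]
The support of $\varphi_W$ lies in the $(D+r)$-neighbourhood of a relator. By Lemma~\ref{coarse}, these supports are uniformly embeddable. Since $r$ is arbitrary, Theorem~\ref{quoted}(3) shows that $G$ coarsely embeds in a Hilbert space.
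\end{proof}

\end{document}
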